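\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Sl}{{\mathcal S}}
\newcommand{\Per}{{\mathcal P}}
\newcommand{\Het}{{\mathcal H}}
\newcommand{\Proof}{\emph{Proof}.\enspace}
\newcommand{\done}{\hfill$\square$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\begin{frontmatter}
\title{Uniqueness of mode beating and global bifurcation diagram for the
normal form of an astigmatic Maxwell-Bloch laser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the long-time behaviour of the two-mode normal form of an
astigmatic Maxwell-Bloch laser for every pump, detuning and nonzero
astigmatism. Modulo the optical phase there is at most one periodic orbit,
and it is hyperbolic and stable. It exists exactly between the Hopf line and
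a single continuous curve of heteroclinic cycles. Outside this region and
this curve every solution converges to a stationary state. Chaos, period
doubling and folds of periodic orbits are therefore impossible. The proofs
are analytic, and rest on an invariant cone field and a Dulac criterion for
the three-dimensional flow.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The competition between two nearly degenerate laser modes is largely fixed by
symmetry. When a circular cavity is slightly deformed the amplitudes obey the
normal form for Hopf bifurcation with broken $O(2)$ symmetry, whose branching
behaviour was classified by Dangelmayr and Knobloch~\cite{DK}. Similar
equations describe transverse modes of CO$_2$ lasers~\cite{LR} and ring lasers
with backscattering~\cite{Sp}. Chillingworth, D'Alessandro and
Papoff~\cite{CDP} obtained the coefficients for an astigmatic Maxwell-Bloch
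laser by centre manifold reduction. They drew a state diagram with single
mode, mode beating and mode locking regimes, organised by a $Z_2$-symmetric
Takens-Bogdanov point.

Diagrams of this kind are assembled from local theory and numerical
continuation. Local theory controls periodic orbits only near a bifurcation,
and continuation does not detect isolated branches. Moreover, the phase space
is still three-dimensional after the optical phase has been removed, so
neither method excludes a chaotic attractor. An alternative is to pass to a
limit in which the equations are planar. This has been done for semiconductor
ring lasers~\cite{VdS}, but even there the global bifurcations were located
numerically, and they include folds of cycles~\cite{Ge}. Rigorous global
studies exist for planar $Z_2$-symmetric Li\'enard systems with up to five
equilibria~\cite{Chen}. We know of none for the three-dimensional laser
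equations.

In this paper we determine the global dynamics of the normal form
of~\cite{CDP}, with no small parameter (Theorem~\ref{main}). The stationary
solutions and their local bifurcations are known from~\cite{DK,CDP}. The new
results are the list of all limit sets, the uniqueness and hyperbolicity of
the beating orbit, and the description of its entire region of existence.

Several tools are adapted from earlier work. The projection of limit sets onto
a plane follows Hirsch's treatment of competitive systems~\cite{Hi}; see
also~\cite{Sa}. Area contraction as a criterion in higher dimensions is
developed by Li and Muldowney~\cite{LM}, sign-changing Dulac functions by
Cherkas~\cite{Ch}, and the monotonicity of tridiagonal systems by
Smillie~\cite{Sm}. Our task is to find a cone, an area density and auxiliary
functions that work throughout parameter space.

Section~\ref{Model} introduces the equations and states the result.
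Section~\ref{Planar} reduces the attractor to a planar set. In
Section~\ref{Count} we count periodic orbits for nonzero and zero detuning,
and then find the boundary of the beating region. Two longer arguments are
placed in the appendices.

\section{Two modes in Stokes variables}\label{Model}

\subsection{Amplitude equations}

The normal form derived in~\cite{CDP} is
\begin{equation}\label{nf}
\dot\alpha_\pm=\left[\varepsilon-\mu^2(\delta\mp\eta)^2+i(\delta\mp\eta)\right]\alpha_\pm
-\left(3|\alpha_\pm|^2+2|\alpha_\mp|^2\right)\alpha_\pm-\bar\alpha_\pm\alpha_\mp^2 .
\end{equation}
Here $\varepsilon$ is the pump, $\delta$ the detuning, $\eta\ne0$ the
frequency splitting due to astigmatism and $\mu>0$ a cavity constant.
Exchanging the modes, with or without conjugation, we may assume $\eta>0$ and
$\delta\ge0$. Set
\[
\lambda=\varepsilon-\mu^2(\delta^2+\eta^2),\qquad g=2\mu^2\delta\eta,\qquad
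K=\lambda+g,\qquad r_0=K/3 .
\]
Thus $K$ is the linear gain of the favoured mode. We remove the common phase
with the Stokes variables
\[
x=|\alpha_+|^2-|\alpha_-|^2,\qquad y+iz=\rho e^{i\phi}=2\alpha_+\bar\alpha_-,
\qquad r=\sqrt{x^2+\rho^2}.
\]
Let $t$ be twice the time in~(\ref{nf}), and let a prime denote $d/dt$. Then
\begin{equation}\label{sys}
x'=(\lambda-3r)x+gr,\quad y'=(\lambda-3r)y+\eta z,\quad z'=(\lambda-2r)z-\eta y .
\end{equation}
Periodic orbits of~(\ref{sys}) represent mode beating. The flow $\Phi_t$
commutes with $\sigma:(x,y,z)\mapsto(x,-y,-z)$. It preserves the $x$-axis,
called simply \emph{the axis}, which consists of the single mode states.

We write $s=\sin\phi$, $c=\cos\phi$, $p=r+x$ and $q=r-x$. Off the axis,
\begin{gather}
r'=(\lambda-3r)r+gx+(r^2-x^2)s^2,\qquad \phi'=rsc-\eta,\label{rphi}\\
p'/p=K-3r+qs^2,\qquad q'/q=2\lambda-K-3r+ps^2,\label{pq}\\
\theta'=g-xs^2,\qquad\text{where }\tanh\theta=x/r.\label{theta}
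\end{gather}
Since $r'\le Kr-2r^2$, solutions are bounded in forward time, and all tend to
zero if $K\le0$. Solutions on the axis always converge to equilibria. In the
proofs we therefore take $K>0$.

\subsection{Stationary solutions}

The axis contains the origin, the standing wave $SW=(r_0,0,0)$ and, if
$\lambda>g$, a second standing wave with $x<0$. The eigenvalues at $SW$ are
\begin{equation}\label{eig}
-K,\qquad \tfrac16(\lambda-5g)\pm\sqrt{r_0^2/4-\eta^2}.
\end{equation}
The equilibria off the axis are the mode locked states. They satisfy
\begin{equation}\label{locked}
rsc=\eta,\quad s^2=3-\frac\lambda r,\quad xs^2=g,\quad
r=r_\pm\equiv\frac{5\lambda\pm\sqrt{\lambda^2-24\eta^2}}{12}.
\end{equation}
We call them $T_\pm$ (with $0<\phi<\pi/2$) and $\sigma T_\pm$. They exist when
$\lambda\ge2\sqrt6\,\eta$ and $r_\pm>r_0$.

\begin{lemma}\label{lock}
For $\lambda>2\sqrt6\,\eta$, $T_+$ is a sink and $T_-$ has one positive and
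two negative eigenvalues. For $g>0$, the inequalities
\begin{equation}\label{mono}
x'\le0,\qquad r'\ge0,\qquad\phi'\ge0
\end{equation}
persist in forward time along any solution off the axis with $x>0$, and one
unstable branch of the saddle $T_-$ ends at $T_+$.
\end{lemma}

\Proof In the coordinates $(x,r,\phi)$ the Jacobian is
\begin{equation}\label{tri}
\begin{pmatrix}\lambda-3r&g-3x&0\\ g-2xs^2&\lambda-6r+2rs^2&2sc\rho^2\\
0&sc&r(c^2-s^2)\end{pmatrix}.
\end{equation}
At $T_\pm$ a diagonal change of scale makes it symmetric. Its upper left
$2\times2$ block has trace $-rs^2-\lambda<0$ and determinant
$s^2(3-s^2)\rho^2>0$, so two eigenvalues are negative by interlacing. The full
determinant is $s^2\rho^2(5\lambda-12r)$, which gives the sign of the third.

Where (\ref{mono}) holds we have $sc>0$ and $\theta'\le0$, so $xs^2\ge g$. In
the variables $(-x,r,\phi)$ the four entries next to the diagonal are then
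positive, and they remain positive nearby. The velocity obeys the linearised
equations, so it stays in the orthant~(\ref{mono}). At $T_-$ the
Perron-Frobenius theorem shows that the right and left unstable eigenvectors
are positive in these variables. One unstable branch thus
satisfies~(\ref{mono}). It is monotone and can only converge to $T_+$.\done

\subsection{The state diagram}

A \emph{loop} is either a periodic orbit or a simple closed curve made of
finitely many equilibria and consistently oriented connecting orbits.

\begin{theorem}\label{main}
There is a continuous function $\Lambda:{\mathbb R}\to[2\sqrt6,5]$, with
$\Lambda(k)=2\sqrt6$ for $k\le2\sqrt6$, $\Lambda(k)=5$ for $k\ge6$ and
\[
5k/6<\Lambda(k)<\min(k,5)\qquad\text{for }2\sqrt6<k<6,
\]
such that the following holds for~(\ref{sys}), for all $\eta>0$, $g\ge0$ and
real $\lambda$. Put $\lambda_*=\eta\Lambda(K/\eta)$.
\begin{enumerate}
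\item If $5g<\lambda<\lambda_*$ there is exactly one periodic orbit. It is
$\sigma$-symmetric and both its nontrivial Floquet multipliers lie in $(0,1)$.
Every solution converges to it or to an equilibrium. If also
$\lambda<2\sqrt6\,\eta$, it attracts every solution off the axis.
\item If $5g<\lambda=\lambda_*$ the only loop is a heteroclinic cycle through
$T_-$ and $\sigma T_-$. Every $\omega$-limit set is this cycle or an
equilibrium.
\item In all other cases there is no loop, and every solution converges to an
equilibrium.
\end{enumerate}
\end{theorem}

The lines $\lambda=5g$ and $\lambda=2\sqrt6\,\eta$ are the Hopf and limit
point lines $\varepsilon=\varepsilon_2$ and $\varepsilon=\varepsilon_4$
of~\cite{CDP}. The curve in case (2) runs from
$(\lambda,g)=(2\sqrt6\,\eta,0)$ to the Takens-Bogdanov point $(5\eta,\eta)$.
Where it lies on the limit point line, $T_-=T_+$ is a saddle-node.

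\begin{corollary}
Stable beating and stable locking coexist if and only if
$\max(5g,2\sqrt6\,\eta)<\lambda<\lambda_*$. This region is nonempty and lies
in the pump window
$\varepsilon_4<\varepsilon<\varepsilon_4+(5-2\sqrt6)\eta$.
\end{corollary}

This follows from Theorem~\ref{main} and Lemma~\ref{lock}, because
$r_+>2\lambda/5>r_0$ in that region.

\section{Reduction to a planar flow}\label{Planar}

Throughout this section $g>0$. In the half-space $x>0$ we use
\[
W=\frac{y+iz}{x},\quad \xi=\ln x,\quad \ell=\ln|W|,\quad a=\frac gx,\quad
j=\frac{\rho^2}{r^2},
\]
so that $\xi'=\lambda-3r+ar$ and $\ell'=r(s^2-a)$.

\subsection{The attractor}

\begin{lemma}\label{box}
The $\omega$-limit set of any solution off the axis is a compact subset of
$\{x>0\}$. Let $L$ be a nonempty compact invariant subset of $\{x>0\}$. If
$\lambda\le2g$ then $L=\{SW\}$. If $\lambda>2g$ then $r\ge\lambda/3$ on $L$,
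and $L$ lies in the convex, forward invariant set
\[
\B=\{g\le x\le r_0,\ r\le\lambda/2\}.
\]
\end{lemma}

\Proof Since $r$ is bounded, (\ref{theta}) shows that $\theta$ eventually
stays above a positive constant. Then $r\le p$ and $p'\ge(K-3p)p$. Hence $p$,
and with it $x$, stays away from zero.

At an extremum of $x$ on $L$ we have $x'=0$, that is $3x-g=\lambda x/r$. If
$\lambda\le2g$ this gives $x\le g$ on $L$, with equality possible only on the
axis. Then $\ell'<0$ off the axis, so $|W|$ has no positive maximum on $L$,
and $L=\{SW\}$.

If $\lambda>2g$ it gives $x\le r_0$. From~(\ref{rphi}),
\begin{equation}\label{rb}
\lambda r-3r^2\le r'\le\lambda r-2r^2+x(g-x).
\end{equation}
Let $x_m=\min_Lx$ and $r_M=\max_Lr$, and suppose $x_m<g$. Evaluating $x'=0$
and $r'=0$ at the respective extrema gives
\[
r_M-\frac\lambda2\ge\frac{\lambda(g-x_m)}{2(3x_m-g)}>\frac{\lambda(g-x_m)}{4g},
\qquad 2r_M\Big(r_M-\frac\lambda2\Big)\le g(g-x_m).
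\]
These imply $\lambda^2<4g^2$, which is false. So $x\ge g$ on $L$, and
(\ref{rb}) yields $\lambda/3\le r\le\lambda/2$. Finally, in $\B$ we have
$x'\ge0$ on $x=g$, $x'\le0$ on $x=r_0$ and $r'\le0$ on $r=\lambda/2$.\done

From now on in this section $\lambda>2g$. The set
$\A=\bigcap_{t\ge0}\Phi_t\B$ is the largest compact invariant subset of
$\{x>0\}$. It contains every loop, since $\{x>0\}$ is forward invariant and
every orbit off the axis enters it.

\subsection{An invariant cone field}

In the coordinates $(\xi,\ell,\phi)$ the Jacobian is
\[
J=r\begin{pmatrix}-3&-j(3-a)&0\\ s^2&j(s^2-a)&2sc\\ sc&jsc&c^2-s^2\end{pmatrix}.
\]
A plane carried by the linearised flow is the kernel of a covector obeying
$\nu'=-\nu J$. Write $\nu=\nu_0(d\xi+U\,d\ell-V\,d\phi)$ with $\nu_0>0$, and
call $(U,V)$ the \emph{slope}. With $m=s^2U-scV$ and $b=3-m-a(1-U)$ we find
\begin{equation}\label{ric}
\begin{gathered}
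\nu_0'=r(3-m)\nu_0,\qquad U'=r\,[\,jb-(3-m)U\,],\\
V'=r\,[\,2scU-(3-m+c^2-s^2)V\,].
\end{gathered}
\end{equation}
For $U>0$ the quantity $E=V^2/(4U)$ satisfies
\[
E'/r=scV-(1-m+4c^2+jb/U)E .
\]
Completing the square gives the identity on which the reduction rests:
\begin{equation}\label{E}
\frac{E'}r=m(1+E)-\frac{(sU-cV)^2}{U}-\Big(1+\frac{jb}U\Big)E .
\end{equation}

\begin{lemma}\label{cone}
While $x\ge g$, the compact convex set $\Sl=\{V^2\le4U\le4\}$ is forward
invariant under~(\ref{ric}). On it $3-m\ge b\ge1$.
\end{lemma}

\Proof On $\Sl$ we have $m\le U+\sqrt U$. As $a\le1$, this gives
$b\ge2-\sqrt U\ge1$. At $U=V=0$ we have $U'=rjb>0$. At $U=1$ we have
$U'=-r(1-j)(3-m)\le0$. At $E=1$ we have $E'/r=s^2U-1-4c^2-jb/U<0$.\done

\begin{theorem}\label{graph}
The projection $W$ is injective on $\A$, and conjugates the flow on $\A$ to
the restriction of a Lipschitz planar flow. The set $W(\A)$ contains the
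interior of each Jordan curve that it contains.
\end{theorem}

\Proof Take two solutions in $\A\setminus\{SW\}$, with any continuous lifts of
$\phi$. Their difference $\Delta$ in the coordinates $(\xi,\ell,\phi)$ obeys
$\Delta'=\bar J\Delta$, where $\bar J$ is the mean of $J$ over the segment
joining them. On that segment $r\ge x\ge g$. The slope equations are linear in
the matrix, so $\Sl$ is also invariant for $\bar J$, and $\nu_0'\ge g\nu_0$.

Start with $\nu=d\xi$ at a time $t_0<0$. The product $\nu\cdot\Delta$ is
constant and is bounded by $\ln(r_0/g)$. Letting $t_0\to-\infty$, we find at
time zero
\begin{equation}\label{lip}
\Delta\xi=-U\Delta\ell+V\Delta\phi\qquad\text{for some }(U,V)\in\Sl .
\end{equation}
Thus $\A\setminus\{SW\}$ is the graph of a bounded Lipschitz function
$\xi=\Xi(\ell,\phi)$. Extend $\Xi$ to the whole cylinder with the same
properties and substitute it in $W'=(\ell'+i\phi')W$. The resulting vector
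field is locally Lipschitz, also at $W=0$ because of the factor $W$. Cut it
off outside a large disc.

A closed curve in $\A$ is contractible in every $\Phi_t\B$. Any point about
which its projection winds therefore lies in every $W(\Phi_t\B)$, and by
compactness in $W(\A)$.\done

We identify $\A$ with its projection and use two classical planar
facts~\cite{Ha}. First, since $\A$ has finitely many equilibria, each limit
set of an orbit in $\A$ is an equilibrium or a union of loops. Second, suppose
a limit set of a nonperiodic orbit contains a regular point. Then an arc of
the orbit and a transversal segment form a Jordan curve, a \emph{Bendixson
bag}. The flow crosses it in one direction only, it separates the two limit
sets of the orbit, and it encloses an equilibrium.

Call a nonempty compact connected invariant set \emph{recurrent} if the flow
restricted to it is chain recurrent. The $\omega$-limit sets of bounded orbits
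are recurrent~\cite{Co}. So are Hausdorff limits of periodic orbits under
convergence of the parameters.

\begin{corollary}\label{PB}
If $\A$ contains at most one loop, every recurrent subset of $\A$ is an
equilibrium or that loop.
\end{corollary}

\Proof The loop and the equilibria outside it contain all limit sets of orbits
in $\A$. No cycle of further orbits joins these sets. Indeed, a cycle made of
connections between equilibria would give a second loop. An orbit spiralling
to or from the loop has a Bendixson bag, which prevents the cycle from
closing. The sets thus form a Morse decomposition, and each recurrent set lies
in one of them~\cite{Co}. A proper recurrent subset of a loop is an
equilibrium.\done

\subsection{A Dulac criterion}

The divergence of the planar flow involves the unknown slope of $\A$.
Identity~(\ref{E}) eliminates it.

\begin{theorem}\label{dulac}
Let $f$ be a smooth function on $\{x>0\}$, and consider the inequalities
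\begin{equation}\label{f}
f>0,\qquad f'\ge(2\lambda-5r)f .
\end{equation}
They cannot hold on the closure of a nonempty invariant set $D\subset\A$ that
is open in the $W$-plane. If they hold on a periodic orbit, both its
nontrivial multipliers lie in $(0,1)$.
\end{theorem}

\Proof Carry a surface element with slope in $\Sl$, $U>0$, along an orbit.
Putting $d\xi=-U\,d\ell+V\,d\phi$ in the last two rows of $J$, we see that its
$(\ell,\phi)$-area grows at the rate
\[
r(c^2-s^2-m)+j\ell' .
\]
Its area $A$ in the $W$-plane has the extra factor $\rho^2/x^2$. Since
$j\ell'=(\ln(r/x))'$ and $(\ln\rho^2)'=2\lambda-5r-r(c^2-s^2)$, we obtain
$(\ln(Ax^3/r))'=2\lambda-5r-rm$. Hence, by (\ref{E}) and~(\ref{f}),
\begin{equation}\label{area}
\Big(\ln\frac{Ax^3(1+E)}{rf}\Big)'\le
-\frac r{1+E}\Big[\frac{(sU-cV)^2}U+E\Big].
\end{equation}
The right side is negative when $s\ne0$, and $s$ vanishes only at isolated
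times.

The function $\Xi$ is differentiable almost everywhere in $D$, and the flow
carries its tangent planes to tangent planes. Their slopes lie in $\Sl$, by
(\ref{lip}) and convexity. This holds for negative times too, and $U'>0$ at
$U=0$, so $U>0$. The measure $x^3(1+E)(rf)^{-1}dA$ gives $D$ finite positive
mass. By (\ref{area}) and the change of variables formula, $\Phi_1D$ has
strictly smaller mass. This contradicts $\Phi_1D=D$.

On a periodic orbit, Brouwer's theorem gives a periodic slope in $\Sl$. Its
covector grows exponentially and so annihilates the velocity. The multiplier
transverse to this plane field is $\exp(-\oint r(3-m)\,dt)<1$. Within the
plane one multiplier is $1$, and (\ref{area}) puts the other in $(0,1)$.\done

\section{Global bifurcation analysis}\label{Count}

\subsection{Introduction}

Equations~(\ref{sys}) are unchanged if $x,y,z,\lambda,g,\eta$ and $1/t$ are
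scaled by a common positive factor. When $\lambda>0$ and the parameters are
fixed we can therefore take $\lambda=5$. With this choice put
\[
R=r-2,\quad X=x-2g,\quad h=\tfrac12(5Rr+xX),\quad k=\tfrac12(5Rx+rX),
\]
and $\zeta=z^2-y^2$. Then
\begin{equation}\label{four}
\begin{aligned}
r'&=\tfrac12\zeta-h, &\qquad (\rho^2)'&=-5R\rho^2+r\zeta,\\
x'&=-k, & (yz)'&=-5Ryz+\eta\zeta .
\end{aligned}
\end{equation}
We shall also use the following consequence of~(\ref{eig}). If $g<1$ and
$r_0<2\eta$, then $SW$ is hyperbolic and its stable manifold lies in the axis,
so it belongs to no loop. This applies in particular when $g<1\le\eta$.

\subsection{The case $\delta\ne0$}

\begin{theorem}\label{count}
Let $g>0$. If $\lambda\le5g$ or $\lambda\ge5\eta$ there is no loop. If
$5g<\lambda<5\eta$ there is at most one. It surrounds the axis, and is either
a $\sigma$-symmetric periodic orbit with nontrivial multipliers in $(0,1)$ or
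a heteroclinic cycle through $T_-$ and $\sigma T_-$.
\end{theorem}

\Proof Lemma~\ref{box} covers $\lambda\le2g$, so let $\lambda=5>2g$.

\emph{Suppose $g\ge1$.} Then $x\le r_0\le2g$ on $\A$, and $f=x^2$ satisfies
\[
f'/f=2\lambda-5r+r(2g/x-1)\ge2\lambda-5r .
\]
The interior of a loop would contradict Theorem~\ref{dulac}.

\emph{Suppose $g<1\le\eta$.} Define
\[
Q=\tfrac12\eta\rho^2-yz\ge0,\qquad H=Q-\tfrac12\eta\big(R^2+\tfrac15X^2\big).
\]
The terms in $\zeta$ cancel from $H'$, and (\ref{four}) gives
\begin{align}
H'&=-5RQ+\eta\big[\tfrac1{10}r(25R^2+X^2)+xRX\big]\label{H1}\\
  &=-5RH+\eta G,\qquad G=5R^2+\tfrac15X^2+\big(2g+\tfrac35X\big)RX.\label{H2}
\end{align}
On $\B$ we have $0<2g+\frac35X\le1+g<2$, so $G>0$ unless $R=X=0$.

Let $L\subset\A$ be compact and invariant, with $SW\notin L$. Suppose the
minimum of $H$ on $L$ is nonpositive. At a minimum point $H'=0$. Since $x<r$,
(\ref{H1}) rules out $R<0$ there. Then (\ref{H2}) forces $R=X=0$, and so
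$Q=0$. This requires $\eta=1$ and $y=z$, which describes $T_-$ or
$\sigma T_-$. We have shown that
\begin{equation}\label{Hpos}
H>0\ \text{ on }L,\quad\text{except at $T_-$ and $\sigma T_-$ when }\eta=1 .
\end{equation}

Now let $\eta>1$. Because $-5R=2\lambda-5r$, the function $f=H$
satisfies~(\ref{f}) on every such $L$. By Theorem~\ref{dulac}, every periodic
orbit has the stated multipliers, and every nonempty open invariant subset of
$\A$ has $SW$ in its closure. Each loop therefore encloses $SW$. If two loops
had interiors $D_1\ne D_2$, one of $D_1\setminus\bar D_2$ and
$D_2\setminus\bar D_1$ would be a nonempty open invariant set whose closure
omits $SW$. So there is at most one loop, and it is $\sigma$-symmetric. It
contains neither $SW$ nor a sink, which leaves the two stated possibilities.

\emph{Suppose $g<1$ and $\eta\le1$.} Appendix~\ref{NoLoop} shows that there is
no loop in this remaining case.\done

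Lemma~\ref{box} and Corollary~\ref{PB} now show that, for $g>0$, every
$\omega$-limit set is an equilibrium or the unique loop. If
$5g<\lambda<2\sqrt6\,\eta$, the only equilibrium in $\A$ is $SW$, and it
attracts nothing off the axis. The periodic orbit then exists and attracts all
solutions off the axis.

\subsection{The case $\delta=0$}

Let $g=0$ and $\lambda>0$. Every nonzero solution approaches the shell
$\lambda/3\le r\le\lambda/2$. By~(\ref{theta}), $|x|/r$ decreases strictly
along orbits that lie neither in the axis nor in the plane $x=0$. A recurrent
set in the shell is therefore a standing wave or lies in this plane.

The shell meets the plane in a forward invariant annulus, whose maximal
invariant set meets every ray. In the coordinates $(\ln r,\phi)$, a covector
$\nu_0(d\ln r-V\,d\phi)$ obeys~(\ref{ric}) with $U=j=1$ and $a=0$. The proofs
of Lemma~\ref{cone} and of~(\ref{lip}) give $|\Delta\ln r|\le2|\Delta\phi|$.
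So the maximal invariant set is a circle that meets each ray once.

For $\lambda<2\sqrt6\,\eta$ this circle has no equilibria. It is a periodic
orbit that attracts all solutions off the axis. Its multiplier in the plane is
$\exp(-\oint r(3-m)\,dt)$, and the other is
\[
\exp\oint(\lambda-3r)\,dt=\exp\Big(-\oint rs^2\,dt\Big).
\]
Both lie in $(0,1)$. For $\lambda=2\sqrt6\,\eta$ the circle carries two
equilibria, exchanged by $\sigma$, and is a heteroclinic cycle. For larger
$\lambda$ it contains sinks, so its only recurrent subsets are equilibria.

\subsection{The boundary of the beating region}

Fix $\eta$. Let $\Per$ and $\Het$ be the sets of $(\lambda,g)$, $g\ge0$, with
a periodic orbit and a heteroclinic cycle respectively. They are disjoint and
lie in $5g<\lambda<5\eta$. Hyperbolicity makes $\Per$ relatively open, and
$\lambda\ge2\sqrt6\,\eta$ on $\Het$.

\begin{lemma}\label{closed}
A point of $\overline\Per\setminus\Per$ with $\lambda>5g$ belongs to $\Het$,
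and the periodic orbits converge to its heteroclinic cycle.
\end{lemma}

\Proof A Hausdorff limit of the periodic orbits is recurrent,
$\sigma$-symmetric and contained in $\{x\ge g,\ r\ge\lambda/3\}$. It is
therefore $\{SW\}$ or the loop. The first is impossible because $SW$ is
hyperbolic at the limiting parameters.\done

We next vary $\lambda$ with $K$ fixed. Physically, this changes only the gain
of the weaker mode. Consider
\begin{equation}\label{F}
F=(3-2s^2)\eta-sc\,(K-ps^2)=-(3-2s^2)\phi'-sc\,p'/p .
\end{equation}
The first expression shows that $F$ is a function of $(p,\phi)$ that is
unaffected by this variation. The second shows that it vanishes at the locked
states.

\begin{lemma}\label{star}
Let $g>0$. On a periodic orbit with $\lambda\ge2\sqrt6\,\eta$, and on the
connections of a heteroclinic cycle with $\lambda>2\sqrt6\,\eta$, we have
$\phi'<0$ and $F>0$.
\end{lemma}

\Proof Scale to $\lambda=5$, so that $1<\eta\le5/\sqrt{24}$. From~(\ref{F}),
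\begin{equation}\label{Fdot}
F'=-ps^2F-\beta\phi',\qquad \beta=ps^2+4\eta sc+(c^2-s^2)(K-ps^2).
\end{equation}
Where $F=0$ we have $sc\ne0$ and $\beta=K-2\eta\tan\phi$. We claim that
$\beta>0$ at all such points of $\A$. Otherwise
$\tan\phi\ge K/(2\eta)\ge\sqrt6$, so $s^2\ge6/7$. Using $p\ge5/3+g=K-10/3$, we
reach the contradiction
\[
\frac F{sc}=\eta(\tan\phi+3\cot\phi)-K+ps^2
\ge\frac{5K}{14}+\frac6K-\frac{20}7\ge2\sqrt{\frac{15}7}-\frac{20}7>0 .
\]

A periodic orbit surrounds the axis, so it passes through $s=0$, where both
inequalities hold. A connection leaves $T_-$ along the branch opposite
to~(\ref{mono}), so at first $\phi'<0$. By~(\ref{Fdot}),
$F\exp\int ps^2\,dt$ then increases from its limit $0$ at $t=-\infty$, so at
first $F>0$ as well.

Consider the first later time at which one of the inequalities fails.
By~(\ref{Fdot}), $F$ cannot fall to zero while $\phi'<0$. So at that time
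$\phi'=0$, $F\ge0$ and $sc>0$. It follows that $p'\le0$ and
$sc\,r'=\phi''\ge0$, whence $x'=p'-r'\le0$. Thus (\ref{mono}) holds from then
on. This is impossible on a periodic orbit. It is also impossible on an orbit
converging to a saddle: the left unstable eigenvector is positive, so the
stable eigenspace meets the orthant~(\ref{mono}) only at zero.\done

On these orbits we may use $\vartheta=-\phi$ as time. Let $v=(v_1,v_2)^T$ be
the derivative of $(\ln p,\ln q)$ with respect to $\lambda$, at fixed $K$,
$\eta$ and $\phi$. From (\ref{rphi}), (\ref{pq}) and~(\ref{F}),
\begin{equation}\label{var}
\frac{dv}{d\vartheta}=Mv+\frac2{|\phi'|}\binom01,\qquad
M_{12}=-\frac{qF}{2\phi'^2}<0,
\end{equation}
where $M$ is the Jacobian of the equations for $(\ln p,\ln q)$.

\begin{theorem}\label{down}
Fix $K$ and $\eta$. If a periodic orbit exists at $\lambda=\lambda_2$, then
one exists for all $\lambda$ in $(5K/6,\lambda_2]$.
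\end{theorem}

\Proof Suppose the maximal interval of existence $(\lambda_1,\lambda_2]$ has
$\lambda_1>5K/6$, that is $\lambda_1>5g$. By Lemma~\ref{closed},
$\lambda_1\ge2\sqrt6\,\eta$, and the orbits accumulate on $T_-$ as
$\lambda\downarrow\lambda_1$. On this interval $g>0$, by the previous
subsection, so Lemma~\ref{star} applies.

The periodic plane field in the proof of Theorem~\ref{dulac} gives a Floquet
solution $e$ of $de/d\vartheta=Me$. It is never in the direction of
$\partial_\xi$, so we may take $e_2>e_1$ everywhere. At a zero of $e_1$ we
would have $de_1/d\vartheta=M_{12}e_2<0$. The periodic function
$e_1/(e_2-e_1)$ cannot cross zero in one direction only, so $e_1$ has no
zeros. With $w=v_2-(e_2/e_1)v_1$, system~(\ref{var}) becomes triangular:
\[
\frac{dv_1}{d\vartheta}=b_1v_1+M_{12}w,\qquad
\frac{dw}{d\vartheta}=b_2w+\frac2{|\phi'|}.
\]
The periodic coefficients $b_1,b_2$ have negative means, since both
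multipliers lie in $(0,1)$. The periodic solution therefore has $w>0$ and
$v_1<0$.

So as $\lambda$ decreases, $p$ increases at each phase $\phi$ of the orbit.
For $0\le\phi\le\pi/2$, $F$ then stays at or above its positive minimum on the
orbit at $\lambda_2$. But $F(T_-)=0$, a contradiction.\done

\emph{Proof of Theorem~\ref{main}}.\enspace Only the shapes of $\Per$ and
$\Het$ remain to be found. For $K\ge6\eta$ the range $5g<\lambda\le5\eta$ is
empty. For $K\le2\sqrt6\,\eta$ we have $\lambda\le2\sqrt6\,\eta$, with
equality only at $g=0$, and these cases were settled above.

Let $2\sqrt6\,\eta<K<6\eta$, and consider the segment $5K/6<\lambda\le K$. By
(\ref{eig}) and the Hopf theorem there are periodic orbits for parameters
arbitrarily near its lower end. By Theorem~\ref{count} these parameters lie on
the segment. At the upper end $g=0$ and there is no loop. Theorem~\ref{down}
shows that $\Per$ meets the segment in an interval $(5K/6,\lambda_*)$.
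Lemma~\ref{closed} puts its endpoint $\lambda_*$ in $\Het$, so
$2\sqrt6\,\eta\le\lambda_*<\min(K,5\eta)$.

Appendix~\ref{Split} proves that each point of $\Het$ with
$\lambda>2\sqrt6\,\eta$ is a limit of points of $\Per$ with the same $K$.
Hence the segment contains no other point of $\Het$.

The function $\lambda_*(K)$ is lower semicontinuous because $\Per$ is open. It
is upper semicontinuous by Lemma~\ref{closed} and the uniqueness just proved.
The bounds on $\lambda_*$ give continuity at $K=2\sqrt6\,\eta$ and $K=6\eta$.
Scaling gives the form $\lambda_*=\eta\Lambda(K/\eta)$.\done

\emph{Remark}.\enspace The heteroclinic bifurcation found numerically
in~\cite{CDP} has $\mu=1/2$, $\eta=1$, $\delta=1.9$ and $\varepsilon=6.098$.
These values give $\lambda\approx4.946$ and $5K/6\approx4.913$, in agreement
with the bounds $5K/6<\lambda_*<5\eta$.

\section{Conclusions}

The regimes found in~\cite{CDP} are the only ones that the normal
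form~(\ref{nf}) possesses. The beating orbit is unique and undergoes no
bifurcation between the Hopf line and the single curve on which it disappears.
For $\varepsilon_2<\varepsilon<\varepsilon_4$ it is reached from every initial
state containing both modes. For $\varepsilon\le\varepsilon_2$ and for
$\varepsilon\ge5\eta+\mu^2(\delta^2+\eta^2)$ the intensity pattern always
becomes stationary. The constant $5$ is optimal, because beating occurs
arbitrarily near the Takens-Bogdanov point.

The result has two limits. It concerns the cubic equations~(\ref{nf}), and
makes no claim about the full Maxwell-Bloch system far from threshold. Also,
we have no formula for $\Lambda$ and have not proved that it is monotone. In
particular we have not shown that the heteroclinic curve leaves the limit
point line only once, as it does in the computed diagram of~\cite{CDP}.

\begin{appendix}

\section{Absence of loops for $\lambda\ge5\eta$}\label{NoLoop}

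Let $\lambda=5$, $0<g<1$ and $\eta\le1$. Suppose that $\Gamma$ is a loop, with
interior $D$ in the $W$-plane. We reach a contradiction in three steps.

\emph{Step 1: $r\ge2\eta-|y-z|$ on $\Gamma$.} Put
$\hat r(x)=1+\sqrt{1-xX/5}$. On $[g,r_0]$ this function is concave and
decreasing, with $\hat r(2g)=2$ and $\hat r(r_0)=r_0$. We have
\begin{equation}\label{hk}
h=\tfrac52(r-\hat r)(r+\hat r-2),\qquad k-h=\tfrac12(r-x)(X-5R).
\end{equation}
Since $r\ge5/3$ on $\A$, $h$ has the sign of $r-\hat r$ there. Define
\[
u=\max(0,2\eta-\hat r),\quad\Theta(x)=\int_g^xu,\quad
H_*=\tfrac12(y-z)^2-\tfrac12(r-2\eta)^2-\Theta .
\]
Equations~(\ref{four}) give
\begin{equation}\label{Hs}
H_*'=-\tfrac52R(y-z)^2+(r-2\eta)h+uk .
\end{equation}
Let $Z$ be the closed set where $\min(r,\hat r)\le2\eta$. It suffices to show
that $H_*\ge0$ on $\Gamma\cap Z$. Suppose instead that $H_*$ has a negative
minimum on $\Gamma\cap Z$, at a point $P$. Then $P\ne SW$, since $SW\in Z$ and
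$H_*(SW)<0$ would give $r_0<2\eta$, in which case $SW$ lies on no loop. So
$x<r$ at $P$. We show that $H_*'(P)>0$, in three cases.

\begin{enumerate}
\item If $\hat r>2\eta$, then $u=\Theta=0$ and $r<2\eta$. Thus $R<0$ and
$h<0$, and (\ref{Hs}) is positive.
\item If $\hat r\le2\eta$ and $r\le2$, then $X\ge0$ and
\[
H_*'\ge u(k-h)+(r-\hat r)h .
\]
Both terms are nonnegative by~(\ref{hk}). If $u>0$ then $X>0$ and the first is
positive. If $u=0$ then $H_*<0$ gives $r\ne2\eta=\hat r$, and the second is
positive.
\item If $\hat r\le2\eta$ and $r>2$, then $X\ge0$, $h\ge\frac52Rr$ and
$k\ge\frac52RX$. Convexity of $u$ and $u(2g)=0$ give $\Theta\le\frac12uX$. So
$(y-z)^2<(r-2\eta)^2+uX$, and (\ref{Hs}) exceeds $5\eta R(r-2\eta)>0$.
\end{enumerate}

Moreover, the orbit lies in $Z$ just before it reaches $P$. This is clear if
$\min(r,\hat r)<2\eta$ at $P$. Otherwise $H_*<0$ forces $\hat r=2\eta<r$. At
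fixed $x$, $k$ increases strictly with $r$, and it is nonnegative at
$r=\hat r$ by~(\ref{hk}). Hence $x'=-k<0$ at $P$, and $\hat r<2\eta$ just
before. So $H_*$ takes smaller values on $\Gamma\cap Z$, contrary to the
choice of $P$.

\emph{Step 2: $\Gamma$ misses the sector $\Sigma=\{z>|y|\}$.} We have
\[
(z-y)'=(\lambda-3r+\eta)(z-y)+(r-2\eta)z .
\]
By Step~1, $(z-y)'\ge-C(z-y)$ on $\Gamma\cap\Sigma$ for some constant $C$. On
the edge $z=-y$ we have $\phi'<0$, which points into $\Sigma$. An orbit of
$\Gamma$ that meets $\Sigma$ therefore stays there.

If this orbit is periodic then $\bar D\subset\Sigma$. But $f=\rho^2$
satisfies~(\ref{f}) in $\Sigma$, contrary to Theorem~\ref{dulac}. So the orbit
converges to an equilibrium in $\bar\Sigma$ that is not a sink. This is not
$SW$, because $r_0>2g$ makes $\ell'=r(s^2-g/x)$ positive in $\Sigma$ near
$SW$. By~(\ref{locked}), $r_-\le2<r_+$. Hence $T_+\in\Sigma$, while
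$T_-\in\bar\Sigma$ only if $r_-=2$, that is $\eta=1$.

In that last case $H>0$ on the orbit by~(\ref{Hpos}), and
$H\exp(5\int R\,dt)$ is nondecreasing by~(\ref{H2}). Convergence to $T_-$
would make $R$ decay exponentially, so $H$ could not tend to $H(T_-)=0$. This
proves Step~2. By symmetry, $\Gamma$ misses $\sigma\Sigma$ as well.

\emph{Step 3.} The Jordan curve $\Gamma$ now lies in one of the convex sectors
$\pm y\ge|z|$, and so does $\bar D$. The open set $D$ contains no equilibrium:
$SW$ is the vertex of the sector, the sinks lie outside it, and each locked
saddle is joined to a sink by Lemma~\ref{lock}. Thus $D$ contains no periodic
orbit. Nor can an orbit in $D$ have a Bendixson bag. Since $\Gamma$ crosses a
transversal at most once, the bag would lie in $D$ and enclose an equilibrium
there. So each of the uncountably many orbits in $D$ tends, as $t\to-\infty$,
to an equilibrium on $\Gamma$.

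However, each such equilibrium emits at most two orbits. For $T_-$ and
$\sigma T_-$ this follows from Lemma~\ref{lock}. At $SW$ the two transverse
eigenvalues have positive sum. If $SW\in\Gamma$, an orbit off the axis
converges to it. One transverse eigenvalue is then either negative, or zero
with a centre manifold that attracts on both sides by symmetry. In both cases
the unstable set is one-dimensional. This is the required contradiction.

\section{Splitting of the heteroclinic cycle}\label{Split}

Take a point of $\Het$ with $\lambda>2\sqrt6\,\eta$, so that $g>0$. In the
quotient by $\sigma$ the cycle is a homoclinic orbit to a hyperbolic saddle.
We use the following theorem of Shilnikov~\cite{Sh,SSTC}. Suppose a hyperbolic
saddle has one unstable eigenvalue, whose sum with the real part of every
other eigenvalue is negative. If a homoclinic orbit to it splits with nonzero
speed in a one-parameter family, then a periodic orbit exists for all nearby
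parameters on one side. We verify both hypotheses for variation of $\lambda$
at fixed $K$ and $\eta$.

\emph{The eigenvalues.} At $T_-$ we have $0<j<1$, so the slope equations point
strictly into $\Sl$. By the Perron-Frobenius theorem, all slopes in $\Sl$ are
attracted to that of the left eigenvector $\nu^*$ of the lowest eigenvalue.
By~(\ref{ric}) this eigenvalue is $-r(3-m)$. As $s^2=a$, the trace of $J$ shows
that the other two sum to $r(c^2-s^2-m)$. Identity~(\ref{E}) with $E'=0$ gives
$m\ge0$. Since $\lambda<5\eta$, we have $r_->2\lambda/5$ and hence $s^2>1/2$.
The sum is therefore negative.

\emph{The splitting.} Let $\psi$ be the bounded solution of the adjoint
equation along the connection. It is normal to the stable manifold of the
terminal saddle. Write covectors in the basis $dp,dq,d\phi$. By~(\ref{pq}),
the splitting speed is proportional to the Melnikov integral
$\int2q\,\psi_q\,dt$. It suffices to show that $\psi_q$ never vanishes.

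By compactness there is an adjoint solution $\nu$ with slope in $\Sl$ for all
time. It decays as $t\to-\infty$, so it annihilates the velocity, as $\psi$
does. Its direction tends to that of $\nu^*$ at both ends, and
\[
p\,\nu_p=\tfrac12\nu_0\,[(1-U)p/x+U]>0 .
\]
The Jacobian at $T_-$ is irreducible, and has nonpositive off-diagonal entries
both in the coordinates $(p,q,-\phi)$ and in $(x,r,-\phi)$. So $\nu^*$ has
positive components in both systems, which gives $0<\nu^*_q<\nu^*_p$.

For adjoint solutions that annihilate the velocity, the ratio $\kappa$ of the
$dq$ component to the $dp$ component obeys a scalar Riccati equation. Because
$M_{12}<0$ in~(\ref{var}), $\kappa$ increases strictly whenever it is zero.
Thus $\kappa_\nu$, which is finite and initially positive, remains positive.
If $\psi_q$ vanished at some time, then $0<\kappa_\psi<\kappa_\nu$ at all later
times. In particular $|\psi_q|<|\psi_p|$ for large $t$.

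But the direction of $\psi$ tends to that of the left unstable eigenvector. By
the proof of Lemma~\ref{lock}, its $dx$ and $dr$ components have opposite
signs, which means $|\psi_q|>|\psi_p|$. This contradiction shows that the
Melnikov integral is nonzero.

\end{appendix}

\end{document}
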